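\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\one}{\mathbf{1}}
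\newcommand{\zero}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rank}{rank}

\title{Joint exceedances of random products\\ with arbitrary exponent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact asymptotics of the probability that $n$ products $\prod_j X_j^{a_{ij}}$ of independent regularly varying factors are simultaneously large. Jan\ss en and Drees obtained such asymptotics when an associated linear program has a unique and non-degenerate solution. We remove both restrictions, keep their moment condition and allow arbitrary slowly varying functions. The probability is equivalent to a linear combination of integrals over the faces of the polytope of optimal solutions. It follows that the minimum of the products is always regularly varying. The vector of products need not be regularly varying on $(0,\infty)^n$, and we characterize the matrices for which it always is. For gamma type tails we identify the powers of $\ln x$ and $\ln\ln x$ in all cases.
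\end{abstract}

\section{Introduction}

After exponentiation, a linear time series with exponential or gamma type innovations becomes a product of powers of independent regularly varying random variables. The same structure arises in factor models for credit risk. The chance that $n$ such quantities are extreme together is a probability of the form
\begin{equation}\label{eq:intro}
P\Big(\prod_{j=1}^m X_j^{a_{ij}}>c_ix,\ 1\le i\le n\Big),\qquad c_i>0,
\end{equation}
where the $X_j$ are standardized to have index $-1$. \citet{JD16,JD18} discovered that its behavior as $x\to\infty$ is governed by the linear program
\begin{equation}\label{eq:LP}
\text{minimize }\ \one^T\bk\quad\text{subject to}\quad \bk\ge\zero,\ \ \bA\bk\ge\one,
\end{equation}
with $\bA=(a_{ij})\in\R^{n\times m}$.

The first of these papers mainly treats two products with non-negative exponents. The main result of the second, Theorem 3.3, covers real exponents and any $n\le m$, provided that \eqref{eq:LP} has a unique solution $\bk$ with exactly $n$ positive components. In that case \eqref{eq:intro} is equivalent to an explicit multiple of $\prod_{j:\kappa_j>0}P(X_j>x^{\kappa_j})$, and the vector of products is regularly varying on $(0,\infty)^n$. Their Proposition 4.1 admits a degenerate solution if it is unique, satisfies $\bA\bk=\one$, and the factors with $\kappa_j=0$ are at least $1$. For general matrices, their Theorem 3.1 determines \eqref{eq:intro} only up to factors $x^{\pm\epsilon}$. We know of no sharper result for general $\bA$. The excluded matrices are far from exotic: already for the moving products $X_1X_2$, $X_2X_3$, $X_3X_4$ the optimal solutions fill a triangle.

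Here we treat every matrix for which \eqref{eq:LP} is feasible. Let $Q$ be the polytope of optimal solutions. We show that \eqref{eq:intro} has the exact order
\[
(\ln x)^{\dim Q}\int_Q\ \prod_{j:\kappa_j>0}P(X_j>x^{\kappa_j})\,d\bk ,
\]
and that it is asymptotically equivalent to an explicit linear combination of the analogous integrals over the faces of $Q$ (Theorem \ref{th:main}). No condition is imposed on the slowly varying parts of the tails, and infinitely many factors are allowed. For gamma type tails the result takes a closed form (Theorem \ref{th:gamma}). One might expect the vector of products to be regularly varying on $(0,\infty)^n$ whenever $\bA\bk=\one$ on $Q$. This is false, and Theorem \ref{th:char} gives the precise condition on $\bA$.

For $n=1$ the subject is classical. It includes the lemma of \citet{Br65} and the theorem of \citet{EG80} that a product of independent variables which are regularly varying with the same index is again regularly varying. Theorem \ref{th:main} extends both to the minimum of several products. Logarithmic factors in the tail of a single product or linear combination appear in \citet{Ro86} and \citet{KV17}. That the dimension of an optimal face determines a power of the logarithm is also familiar from counting problems, see \citet{PS24}. The use of \eqref{eq:LP} and its dual, and the form of our moment condition, come from \citet{JD18}. In place of their induction on the number of positive components of $\bk$, we combine an exponential change of measure with a compactness argument along the faces of $Q$.

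Section \ref{sec:background} collects facts on linear programs and regular variation. Section \ref{sec:results} contains the results and examples. All proofs are given in Section \ref{sec:proofs}, which ends with three auxiliary lemmas.

\subsection*{Notations and conventions}
Vectors are set in bold, and inequalities, logarithms and exponentials of vectors are understood componentwise. The columns of $\bA$ are $\ba_1,\dots,\ba_m$. For $J\subset\{1,\dots,m\}$ we regard $\R^J$ as a coordinate subspace of $\R^m$. Integrals over an affine subspace, or over a polyhedron spanning it, refer to its Euclidean Lebesgue measure, which in dimension zero is the unit mass. Faces of a polytope are non-empty and include the polytope itself. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$. We put $0\cdot\infty=0$. The positive constants $C$ and $\gamma$ may change from line to line.

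\section{Linear programs and regular variation on the positive cone}\label{sec:background}

Throughout, $n,m\ge1$ are arbitrary and \eqref{eq:LP} is feasible. Its optimal value $\rho$ is positive, and its set $Q$ of optimal solutions is a compact polytope. For a face $F$ of $Q$ let
\[
S_F=\{j:\kappa_j>0\text{ for some }\bk\in F\},\qquad
I_F=\{i:(\bA\bk)_i=1\text{ for all }\bk\in F\},
\]
and abbreviate $S=S_Q$ and $I=I_Q$. Then $S_F\subset S$ and $I_F\supset I$.

The dual program maximizes $\one^T\bu$ subject to $\bu\ge\zero$ and $\bA^T\bu\le\one$. By duality and complementary slackness, each dual optimal $\bu$ satisfies
\begin{equation}\label{eq:dual}
\one^T\bu=\rho,\qquad u_i=0\ \ (i\notin I),\qquad \bu^T\bA\by=\one^T\by\ \ (\by\in\R^S).
\end{equation}
By the strict complementarity theorem of \citet{GT56}, there is a dual optimal $\bu^*$ with
\begin{equation}\label{eq:strict}
u_i^*>0\ \ (i\in I),\qquad \ba_j^T\bu^*<1\ \ (j\notin S).
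\end{equation}
It follows from \eqref{eq:dual} that for $t>0$
\begin{equation}\label{eq:Q}
tQ=\{\by\in\R^S:\ \by\ge\zero,\ (\bA\by)_i=t\ (i\in I),\ (\bA\by)_i\ge t\ (i\notin I)\}.
\end{equation}
Let $\bA_F=(a_{ij})_{i\in I_F,j\in S_F}$. We denote its kernel in $\R^{S_F}$ by $N_F$, and the orthogonal complement of $N_F$ in $\R^{S_F}$ by $H_F$. A face arises by turning some inequalities in \eqref{eq:Q} into equations. Hence $\aff F=\{\bk\in\R^{S_F}:\bA_F\bk=\one\}$ is a translate of $N_F$. Moreover, $G\subset F$ if and only if $S_G\subset S_F$ and $I_G\supset I_F$.

We shall use the error bound of \citet{Ho52}: for every matrix $\mathbf B$ there is a constant $C$ such that
\[
\dist(\by,\{\bz:\mathbf B\bz\le\bb\})\le C\|(\mathbf B\by-\bb)^+\|
\]
for all $\by$ and all $\bb$ for which the set is non-empty.

A positive random variable $X$ is regularly varying with index $-\alpha$ if $x\mapsto P(X>x)$ is. Following \citet{LRR14}, a random vector $\bZ$ is \emph{regularly varying on $(0,\infty)^n$} if there are an increasing regularly varying function $a$ and a measure $\mu\neq0$, finite on sets bounded away from the boundary of $(0,\infty)^n$, such that $a(x)P(\bZ/x\in B)\to\mu(B)$ for all such Borel sets $B$ with $\mu(\partial B)=0$. The measure $\mu$ is then homogeneous (their Theorem 3.1), and its order is the index of regular variation.

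\section{Joint extremal behavior for arbitrary exponents}\label{sec:results}

Let $X_1,\dots,X_m$ be independent positive random variables. Let $\bW$ be a random vector in $(0,\infty)^n$ which is independent of them; its components may depend on each other. We study
\[
Z_i=W_i\prod_{j=1}^mX_j^{a_{ij}},\qquad 1\le i\le n .
\]
The choice $\bW=\one$ gives \eqref{eq:intro}. Put $U_i=\ln W_i+\sum_{j\notin S}a_{ij}\ln X_j$. Our assumptions are:
\begin{itemize}
\item[(R)] $X_j$ is regularly varying with index $-1$ for $j\in S$.
\item[(M)] There are a dual optimal $\bu$ and $\epsilon>0$ such that $E(e^{\bv^T\bU})<\infty$ for all $\bv\ge\zero$ with $\|\bv-\bu\|\le\epsilon$.
\end{itemize}
For $\bW=\one$, condition (M) holds if $E(X_j^{\ba_j^T\bu\pm\epsilon})<\infty$ for all $j\notin S$ and some $\epsilon>0$, which is the assumption of \citet{JD18}. Proposition \ref{pr:scope} below lists situations in which it is automatic.

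Heuristically, a joint exceedance is caused by $X_j\approx x^{\kappa_j}$ for some $\bk\in Q$. If $\bk$ lies in the relative interior of a face $F$, then the factors with $j\in S_F$ are large, the others stay bounded, and only the constraints $i\in I_F$ are felt. We therefore attach to each face the function
\begin{equation}\label{eq:V}
V_F(x)=(\ln x)^{\dim F}\int_F\prod_{j\in S_F}P(X_j>x^{\kappa_j})\,d\bk
\end{equation}
and, for $\bc\in(0,\infty)^n$, the constant
\begin{equation}\label{eq:K}
K_F(\bc)=\int_{H_F}e^{-\one^T\bz}\,
P\Big(W_i\,e^{(\bA\bz)_i}\prod_{j\notin S_F}X_j^{a_{ij}}>c_i,\ i\in I_F\Big)\,d\bz .
\end{equation}
The projection $\bz_0$ of a point of $F$ onto $H_F$ satisfies $\bA_F\bz_0=\one$, and so $\one^T\bz_0=\rho$ by \eqref{eq:dual}. Shifting $\bz$ by $(\ln\lambda)\bz_0$ gives
\begin{equation}\label{eq:hom}
K_F(\lambda\bc)=\lambda^{-\rho}K_F(\bc),\qquad\lambda>0.
\end{equation}
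As $K_F$ is also monotone and positive for small $\bc$, it is positive everywhere, and it is either finite everywhere or infinite everywhere.

The integral $V_F$ contains contributions from the neighborhoods of the smaller faces, which must not be counted twice. Let $\ell_j(y)=e^yP(X_j>e^y)$. For faces $G\subset F$ define
\begin{gather*}
\Gamma_{G,F}=\{\bz\in N_F\cap N_G^\perp:\ z_j\ge0\ (j\notin S_G),\ (\bA\bz)_i\ge0\ (i\in I_G)\},\\
M_{G,F}=\int_{\Gamma_{G,F}}\ \prod_{j\in S_F\setminus S_G}\ell_j(z_j)\,d\bz ,
\end{gather*}
where the measure is that of $N_F\cap N_G^\perp$. In particular $M_{F,F}=1$. Let $\cF$ be the set of faces $G$ with $K_G(\one)<\infty$ and $M_{G,F}<\infty$ for all $F\supset G$. For $G\in\cF$ define, by downward recursion,
\begin{equation}\label{eq:D}
D_G(\bc)=K_G(\bc)-\sum_{F\in\cF,\ F\supsetneq G}M_{G,F}\,D_F(\bc)\in\R.
\end{equation}

\begin{theorem}\label{th:main}
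Let $\bA$ be any matrix for which \eqref{eq:LP} is feasible, and assume {\rm(R)} and {\rm(M)}. Then $Q\in\cF$, and for every $\bc\in(0,\infty)^n$
\begin{equation}\label{eq:main}
P(\bZ>x\bc)\ \sim\ \sum_{F\in\cF}D_F(\bc)\,V_F(x)\ \asymp\ V_Q(x),\qquad x\to\infty.
\end{equation}
Furthermore, $\min_{1\le i\le n}Z_i/c_i$ is regularly varying with index $-\rho$.
\end{theorem}

Often a single term remains.

\begin{corollary}\label{cor:one}
Assume {\rm(R)} and {\rm(M)}.
\begin{itemize}
\item[(a)] If \eqref{eq:LP} has a unique solution $\bk$, possibly degenerate and possibly with $\bA\bk\neq\one$, then
$P(\bZ>x\bc)\sim K_Q(\bc)\prod_{j\in S}P(X_j>x^{\kappa_j})$.
\item[(b)] If $\liminf_{x\to\infty}xP(X_j>x)>0$ for all $j\in S$, then $P(\bZ>x\bc)\sim K_Q(\bc)V_Q(x)$.
\item[(c)] If the rows of $\bA_Q$ are linearly independent, then the dual optimal $\bu$ is unique and
\[
K_Q(\bc)=\det(\bA_Q\bA_Q^T)^{-1/2}\,E(e^{\bu^T\bU})\prod_{i\in I}\frac{c_i^{-u_i}}{u_i}.
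\]
\end{itemize}
\end{corollary}

\begin{remark}
For a unique non-degenerate solution, $\bA_Q$ is an invertible $n\times n$ matrix, and (a) and (c) reduce to the formula in Theorem 3.3 of \citet{JD18}. That theorem also permits $P(X_j=0)>0$. Its assumptions then force $\ba_j^T\bu>0$, so $\ba_j$ has a positive entry and the exceedance event excludes $X_j=0$. Conditioning on $X_j>0$ leads back to our setting.
\end{remark}

For gamma type tails, Theorem \ref{th:main} can be evaluated completely.

\begin{theorem}\label{th:gamma}
Assume {\rm(M)}, and let $P(X_j>x)\sim\omega_jx^{-1}(\ln x)^{\beta_j}$ with $\omega_j>0$ and $\beta_j\in\R$ for $j\in S$. Put
\[
\sigma_F=\dim F+\sum_{j\in S_F}\beta_j,\qquad \sigma=\max_F\sigma_F,
\]
and let $\tau$ be the largest integer for which there are faces $F_0\subsetneq\dots\subsetneq F_\tau$ with $\sigma_{F_0}=\dots=\sigma_{F_\tau}=\sigma$. Then, for some $h(\bc)\in(0,\infty)$,
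\[
P(\bZ>x\bc)\sim h(\bc)\,x^{-\rho}(\ln x)^{\sigma}(\ln\ln x)^{\tau}.
\]
If $\bA\bk=\one$ on $Q$, then $\bZ$ is regularly varying on $(0,\infty)^n$ with index $-\rho$. If $\sigma_F<\sigma_Q$ for all $F\ne Q$, as is the case when all $\beta_j\ge0$, then $\tau=0$ and
\begin{equation}\label{eq:h}
h(\bc)=K_Q(\bc)\int_Q\prod_{j\in S}\omega_j\kappa_j^{\beta_j}\,d\bk .
\end{equation}
\end{theorem}

For general slowly varying functions, different faces may dominate \eqref{eq:main} along different sequences of thresholds. The next result describes exactly when regular variation of the vector can fail.

\begin{theorem}\label{th:char}
The following are equivalent.
\begin{itemize}
\item[(i)] For all independent $X_1,\dots,X_m\ge1$ which are regularly varying with index $-1$, the vector $(\prod_jX_j^{a_{ij}})_{1\le i\le n}$ is regularly varying on $(0,\infty)^n$.
\item[(ii)] $\bA\bk=\one$ for all $\bk\in Q$, and every vertex of $Q$ has exactly $\rank\bA_Q$ positive components.
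\end{itemize}
Under {\rm(ii)}, $\bZ$ is regularly varying on $(0,\infty)^n$ with index $-\rho$ whenever {\rm(R)} and {\rm(M)} hold. Its limit measure gives the orthant $\{\bz>\bc\}$ a mass proportional to $K_Q(\bc)$.
\end{theorem}

Condition (M) cannot be weakened to $\epsilon=0$. For instance, take $n=m=1$ and $a_{11}=1$, with $P(X_1>x)\sim x^{-1}(\ln x)^{-3}$ and $P(W_1>x)\sim x^{-1}(\ln x)^{-2}$. Then $E(W_1)<\infty$, but $P(X_1W_1>x)/P(X_1>x)\to\infty$. In the usual models, however, (M) is no restriction.

\begin{proposition}\label{pr:scope}
\begin{itemize}
\item[(a)] Let $\bW=\one$ and let all $X_j$ be regularly varying with index $-1$. If all $a_{ij}\ge0$, or if all negative moments of the $X_j$ are finite, then {\rm(R)} and {\rm(M)} hold.
\item[(b)] Let $X_1,X_2,\dots$ be i.i.d.\ and regularly varying with index $-1$, with $E|\ln X_1|<\infty$. Let $\sum_{j\ge1}\|\ba_j\|<\infty$, and assume one of the two alternatives in {\rm(a)}. If \eqref{eq:LP} is feasible for some finite set of columns, then for all large $m$ conditions {\rm(R)} and {\rm(M)} hold for $\bA=(\ba_1,\dots,\ba_m)$ and $W_i=\prod_{j>m}X_j^{a_{ij}}$.
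\item[(c)] Let $\bW=\one$. Suppose that each of the variables $X_j^{\pm1}$ is regularly varying with some index $-\alpha_j^\pm<0$ or has finite moments of all positive orders ($\alpha_j^\pm=\infty$). Let $\hat\bA$ consist of the columns $\pm\ba_j/\alpha_j^\pm$ with $\alpha_j^\pm<\infty$. If \eqref{eq:LP} is infeasible for $\hat\bA$, then $P(\bZ>x\bc)$ decays faster than every power of $x$. Otherwise $\bZ$ has a representation satisfying {\rm(R)} and {\rm(M)} whose matrix is a submatrix of $\hat\bA$ with the same optimal solutions.
\end{itemize}
\end{proposition}

Part (c) makes systematic the inversion of a factor used in the example of \citet{JD18}.

\begin{example}
(a) Let $Z=X_1X_2$ with both factors regularly varying with index $-1$. Then $Q$ is a segment and $K_Q(1)=1/\sqrt2$. The vertex $G=\{(1,0)\}$ has $K_G(1)=E(X_2)$ and $M_{G,Q}=\sqrt2\,E((X_2-1)^+)$. If both means are finite, \eqref{eq:main} reads
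\[
P(Z>x)\sim\int_1^xP(X_1>y)P(X_2>x/y)\frac{dy}y+E(X_2\wedge1)P(X_1>x)+E(X_1\wedge1)P(X_2>x),
\]
where $\wedge$ denotes the minimum. If $E(X_2)=\infty$ the second term is dropped, and if $E(X_1)=\infty$ the third.

(b) Let $Z_i=X_iX_{i+1}$ for $1\le i\le n=2r-1$, with standard Pareto factors. Then $\rho=r$, and $Q$ is the simplex given by $\kappa_{2s}=1-\kappa_{2s-1}$ and $0\le\kappa_1\le\kappa_3\le\dots\le\kappa_{2r-1}\le1$. Its volume is $2^{r/2}/r!$, and $I$ consists of the odd indices. Corollary \ref{cor:one} yields
\[
P(\bZ>x\bc)\sim\frac{x^{-r}(\ln x)^r}{r!\,c_1c_3\cdots c_{2r-1}}.
\]

(c) Let $\bZ=(X_1X_2^2,\,X_1X_3^2)$. Here $\rho=1$, and $Q$ is the segment from $(1,0,0)$ to $(0,\frac12,\frac12)$, on which $\bA\bk=\one$. The first vertex violates condition (ii) of Theorem \ref{th:char}. So for suitable factors $\bZ$ is not regularly varying on $(0,\infty)^2$, although $\min(Z_1/c_1,Z_2/c_2)$ is regularly varying for every $\bc$.

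If instead all three tails are equivalent to $\omega x^{-1}(\ln x)^\beta$, the values of $\sigma_F$ are $\beta$, $2\beta$ and $1+3\beta$. Hence $P(\bZ>x\bc)$ has order $x^{-1}(\ln x)^{1+3\beta}$ for $\beta>-1/2$, and order $x^{-1}(\ln x)^\beta$ for $\beta<-1/2$. The value $\beta=-1/2$ occurs when $2\ln X_j$ is $\chi^2_1$-distributed. In this case the vertices are negligible, and
\[
P(\bZ>x\bc)\sim K_Q(\bc)V_Q(x)\sim\frac{2\omega^3}{\sqrt{c_1c_2}}\,\frac{\ln\ln x}{x\sqrt{\ln x}}.
\]
\end{example}

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

We work on the logarithmic scale $t=\ln x$ and put $\bb=\ln\bc$. By (R), the uniform convergence theorem and Potter's bounds \citep[Theorems 1.2.1 and 1.5.6]{BGT87}, we have for $j\in S$ and every $\eta>0$
\begin{gather}
\ell_j(y+s)/\ell_j(y)\to1\quad\text{as }y\to\infty,\text{ locally uniformly in }s,\label{eq:uct}\\
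\ell_j(y')\le C_\eta\, e^{\eta|y'-y|}\ell_j(y),\qquad y,y'\ge0.\label{eq:potter}
\end{gather}
Let $\nu_j(dy)=e^yP(\ln X_j\in dy)$ and $\nu=\bigotimes_{j\in S}\nu_j$. Given $\ln X_j>y$, the overshoot $\ln X_j-y$ converges in law to the standard exponential distribution. Hence, for each $\theta>0$,
\begin{equation}\label{eq:local}
\nu_j((y,y+\theta])\sim\theta\,\ell_j(y),\qquad y\to\infty.
\end{equation}
Put $\ell_F(\by)=\prod_{j\in S_F}\ell_j(y_j)$ and
\[
\Psi_F(t)=\int_{tF}\ell_F(\by)\,d\by=e^{\rho t}V_F(e^t),\qquad\Psi=\Psi_Q .
\]

We may move $\bu$ in (M) slightly towards $\bu^*$ and decrease $\epsilon$. So we assume that $u_i>0$ for all $i\in I$. Define
\[
\varphi(\bv)=e^{-\bu^T\bv}P(\bU+\bv>\bb),\qquad
\mu_t(d\by)=\varphi(\bA\by-t\one)\,\nu(d\by).
\]
By \eqref{eq:dual}, $\one^T\by=\bu^T(\bA\by-t\one)+\rho t$ on $\R^S$. Therefore
\begin{equation}\label{eq:tilt}
P(\bZ>e^t\bc)=e^{-\rho t}\mu_t(\R^S).
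\end{equation}

For a face $G$ let $\varphi_G(\bv)=e^{-\bu^T\bv}P(U_i+v_i>b_i,\ i\in I_G)$. This depends only on $(v_i)_{i\in I_G}$. We split $\by=\by'+\by''$ with $\by'\in\R^{S_G}$ and $\by''\in\R^{S\setminus S_G}$, and accordingly $\nu=\nu'\otimes\nu''$. Then \eqref{eq:K} becomes
\begin{equation}\label{eq:K2}
K_G(\bc)=\int\!\!\int_{H_G}\varphi_G(\bA(\bz+\by''))\,d\bz\,\nu''(d\by'').
\end{equation}

Finally, let $\xi^t(\by)=(\by,\bA\by-t\one)\in\R^S\times\R^n$. We call the coordinates $y_j$ with $j\in S_G$ and $(\bA\by)_i-t$ with $i\notin I_G$ \emph{free} for $G$. Write $\delta^t_G(\by)$ for their minimum and $\xi_G^t(\by)$ for the vector of the remaining coordinates. The following facts are immediate from Section \ref{sec:background}.
\begin{itemize}
\item $\aff(tG)=\{\xi^t_G=\zero\}$ and $tG=\{\xi^t_G=\zero,\ \delta_G^t\ge0\}$.
\item $\xi^t_G(\bw+\bz)=\xi^0_G(\bz)$ for $\bw\in\aff(tG)$, and the linear map $\xi_G^0$ on $\R^S$ has kernel $N_G$.
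\item $\delta^t_G$ is Lipschitz continuous, uniformly in $t$.
\end{itemize}

The core of the proof is a description of all subsequential limits.

\begin{proposition}\label{pr:sub}
Every sequence tending to infinity has a subsequence $(t_k)$ with the following property. There are numbers $p_G\in[0,\infty)$, not all zero and vanishing for $G\notin\cF$, such that for all faces $F$ and all $\bc$
\begin{align}
\Psi_F(t_k)/\Psi(t_k)&\to\sum_{G\subset F}p_GM_{G,F},\label{eq:sub1}\\
P(\bZ>e^{t_k}\bc)/V_Q(e^{t_k})&\to\sum_Gp_GK_G(\bc).\label{eq:sub2}
\end{align}
\end{proposition}

\begin{proof}
Let $\Psi_G(t,R)$ be the integral of $\ell_G$ over $tG\cap\{\delta_G^t>R\}$. By Lemma \ref{lem:bounds}(b) it is at most $C\Psi(t)$. Choose a subsequence along which $\Psi_G(t_k,R)/\Psi(t_k)$ converges for all $G$ and all $R\in\mathbb N$. These limits decrease in $R$, and we let $p_G$ be their infimum. By monotonicity,
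\begin{equation}\label{eq:p}
\lim_{R\to\infty}\limsup_{k\to\infty}\big|\Psi_G(t_k,R+s)/\Psi(t_k)-p_G\big|=0\qquad\text{for each }s\in\R.
\end{equation}
The numbers $p_G$ depend neither on $\bc$ nor on $\bW$. We obtain both limits from Lemma \ref{lem:strata}. Below, $g\ge0$ is a continuous function of $\xi_G^t$ with compact support, and $o(1)$ denotes terms which vanish as $R\to\infty$, uniformly in $t$.

\emph{Step 1: proof of \eqref{eq:sub1}.} Consider the measures $\ell_F(\by)d\by/\Psi(t_k)$ on $t_kF$. Their masses are bounded by Lemma \ref{lem:bounds}(b). If $G\not\subset F$, some coordinate which is free for $G$ vanishes on $tF$. Then \eqref{eq:hyp} holds with $\pi_G=0$.

Let $G\subset F$. Each $\by\in\aff(tF)$ is uniquely $\bw+\bz$ with $\bw\in\aff(tG)$ and $\bz\in N_F\cap N_G^\perp$, and $d\by=d\bw\,d\bz$. Since $\xi_G^0$ is injective on $N_F\cap N_G^\perp$, the condition $g(\xi_G^t(\by))>0$ confines $\bz$ to a fixed bounded set. Thus $|\delta^t_G(\by)-\delta^t_G(\bw)|\le C$. If $\delta^t_G(\by)>R$ and $R$ is large, then $\bw\in tG$, and $\by\in tF$ is equivalent to $\bz\in\Gamma_{G,F}$. For such $\by$, \eqref{eq:uct} gives
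\[
\ell_F(\by)=(1+o(1))\,\ell_G(\bw)\prod_{j\in S_F\setminus S_G}\ell_j(z_j).
\]
Consequently, the integral of $g(\xi_G^t)\ell_F$ over $tF\cap\{\delta_G^t>R\}$ lies between the two values
\[
(1+o(1))\,\Psi_G(t,R\pm C)\int_{\Gamma_{G,F}}g(\xi^0_G(\bz))\prod_{j\in S_F\setminus S_G}\ell_j(z_j)\,d\bz .
\]
By \eqref{eq:p}, condition \eqref{eq:hyp} holds with a locally finite measure $\pi_G$ of total mass $M_{G,F}$. Lemma \ref{lem:strata} now yields \eqref{eq:sub1}, with a finite limit.

\emph{Step 2: a local limit for $\nu$.} Fix $G$. For continuous $f\ge0$ with compact support put
\[
\Lambda_G(f)=\int\!\!\int_{H_G}f(\xi^0_G(\bz+\by''))\,d\bz\,\nu''(d\by'').
\]
This is finite, because $\xi_G^0$ is injective on $H_G+\R^{S\setminus S_G}$ and $\nu''$ is locally finite. We claim that
\begin{equation}\label{eq:nu}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big|\frac1{\Psi(t_k)}\int_{\{\delta_G^{t_k}>R\}}f(\xi_G^{t_k})\,d\nu-p_G\Lambda_G(f)\Big|=0 .
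\end{equation}
Fix $\theta\in(0,1)$ and partition $\R^{S_G}$ into half-open cubes of side $\theta$. By \eqref{eq:uct} and \eqref{eq:local}, $\nu'(B)=(1+o(1))\int_B\ell_G$ uniformly over the cubes $B$ on which all coordinates exceed $R-1$. When $\by'$ ranges over a cube, $\xi_G^t$ and $\delta_G^t$ vary by at most $C\theta$. Let $f_\theta^+$ and $f_\theta^-$ be the maximum and minimum of $f$ over closed balls of radius $C\theta$. For any $t$, the integral in \eqref{eq:nu} is then bounded above and below, respectively, by
\[
(1+o(1))\int\!\!\int f^\pm_\theta(\xi_G^t(\by'+\by''))\,1\{\delta_G^t(\by'+\by'')>R\mp C\}\,\ell_G(\by')\,d\by'\,\nu''(d\by'').
\]
Write $\by'=\bw+\bz$ with $\bw\in\aff(tG)$ and $\bz\in H_G$, so that $d\by'=d\bw\,d\bz$. The integrand vanishes unless $\bz+\by''$ lies in a fixed bounded set. There $\delta_G^t(\by)$ and $\delta_G^t(\bw)$ differ by at most a constant, and $\ell_G(\by')=(1+o(1))\ell_G(\bw)$. With a larger $C$, the two bounds can therefore be replaced by
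\[
(1+o(1))\,\Psi_G(t,R\mp C)\,\Lambda_G(f_\theta^\pm).
\]
Now \eqref{eq:nu} follows from \eqref{eq:p}, since $\Lambda_G(f^\pm_\theta)\to\Lambda_G(f)$ as $\theta\to0$.

\emph{Step 3: proof of \eqref{eq:sub2} when all $\varphi_G$ are continuous.} Consider the measures $\mu_{t_k}/\Psi(t_k)$. By Lemma \ref{lem:bounds}(c) their masses are bounded and they satisfy \eqref{eq:tight}. If $\delta_G^t(\by)>R$ and $\bv=\bA\by-t\one$, then
\[
0\le\varphi_G(\bv)-\varphi(\bv)\le e^{-\bu^T\bv}P(U_i\le b_i-R\text{ for some }i\notin I_G).
\]
Both $e^{-\bu^T\bv}$ and $\varphi_G(\bv)$ are continuous functions of $\xi_G^t(\by)$. In particular, the right-hand side is $o(1)$ on the support of $g$. We apply \eqref{eq:nu} to $f=g\varphi_G$, and to $f=g$ for the error term. This gives \eqref{eq:hyp} with $\int g\,d\pi_G=\Lambda_G(g\varphi_G)$. By \eqref{eq:K2}, the total mass of $\pi_G$ is $K_G(\bc)$. Lemma \ref{lem:strata} and \eqref{eq:tilt} yield \eqref{eq:sub2}, with a finite limit.

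\emph{Step 4: removal of the continuity assumption.} Let $\zeta$ be independent of everything else and uniform on $[0,\eta]$ or on $[-\eta,0]$. Replace $\bW$ by $e^\zeta\bW$. Condition (M) is preserved. The functions $\varphi_G$ become continuous, because
\[
P(U_i+\zeta+v_i>b_i,\ i\in I_G)=P\big(\zeta>\max_{i\in I_G}(b_i-v_i-U_i)\big).
\]
By \eqref{eq:hom}, each $K_G$ is multiplied by $E(e^{\rho\zeta})$. The two choices of $\zeta$ bound $P(\bZ>x\bc)$ from above and from below. Letting $\eta\to0$ proves \eqref{eq:sub2} in general.

As the limits are finite, $p_G=0$ for $G\notin\cF$. Taking $F=Q$ in \eqref{eq:sub1} shows that some $p_G$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:bounds}(a) gives $Q\in\cF$. Along a subsequence as in Proposition \ref{pr:sub}, we get from \eqref{eq:sub1} and \eqref{eq:D} that
\[
\sum_{F\in\cF}D_F(\bc)\frac{V_F(e^{t_k})}{V_Q(e^{t_k})}\ \to\ \sum_{G\in\cF}p_G\sum_{F\in\cF,\,F\supset G}M_{G,F}D_F(\bc)=\sum_{G\in\cF}p_GK_G(\bc).
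\]
This is the limit in \eqref{eq:sub2}, and it lies in $(0,\infty)$. Every sequence has such a subsequence, so both relations in \eqref{eq:main} follow. In the same way, \eqref{eq:sub2} and \eqref{eq:hom} give $P(\bZ>\lambda x\bc)/P(\bZ>x\bc)\to\lambda^{-\rho}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
In (a), $Q$ is the only face.

For (b), let $G\ne Q$, take $\bk\in G$, and take $\bk^*$ in the relative interior of $Q$. The projection of $\bk^*-\bk$ onto $N_G^\perp$ is an interior point of the cone $\Gamma_{G,Q}$ in the non-trivial space $N_Q\cap N_G^\perp$. So this cone has infinite measure. The $\ell_j$ are bounded away from $0$ on $[0,\infty)$, whence $M_{G,Q}=\infty$ and $\cF=\{Q\}$.

In (c), $\bu$ is determined by \eqref{eq:dual}. The matrix $\bA_Q$ maps $H_Q$ bijectively onto $\R^I$ with Jacobian $\det(\bA_Q\bA_Q^T)^{1/2}$. It remains to use \eqref{eq:K2} and
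\[
\int_{\R^I}\varphi_Q(\bv)\,d\bv=E\Big(\prod_{i\in I}u_i^{-1}e^{-u_i(b_i-U_i)}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:gamma}}

We evaluate $\Psi_F$ by a sector decomposition, a standard device for singular integrals \citep[cf.][]{He66}. Let $l=\dim F$, and choose a point in the relative interior of each face. A flag is a chain $G_0\subset\dots\subset G_l=F$ with $\dim G_r=r$. The chosen points $\bq_0,\dots,\bq_l$ of a flag span a simplex, and these simplices triangulate $F$.

Fix a flag. On $t$ times its simplex write $\by=\sum_r\lambda_r\bq_r$ with $\lambda_r\ge0$ and $\sum_r\lambda_r=t$. Substitute
\[
w_r=\ln(1+\lambda_r+\dots+\lambda_l),\qquad w_{l+1}=0,\qquad s_r=w_r-w_{r+1}.
\]
Then $\mathbf s$ ranges over $\Delta_L=\{\mathbf s\ge\zero:\sum_{r=0}^ls_r=L\}$ with $L=\ln(1+t)$. The measure $d\by$ is a constant multiple of $e^{w_1+\dots+w_l}d\mathbf s$.

For $j\in S_F$ let $r(j)$ be the least $r$ with $j\in S_{G_r}$. The component $q_{r,j}$ is positive exactly for $r\ge r(j)$. Hence $(1+y_j)e^{-w_{r(j)}}$ lies between two positive constants. Since $\ell_j(y)/(1+y)^{\beta_j}$ is bounded away from $0$ and $\infty$ on $[0,\infty)$, so is
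\[
\chi(\mathbf s)=\prod_{j\in S_F}\ell_j(y_j)\,e^{-\beta_jw_{r(j)}}.
\]
We have $\sum_{r\ge1}w_r+\sum_j\beta_jw_{r(j)}=\sum_r\sigma_{G_r}s_r$. Thus the contribution of the flag to $\Psi_F(t)$ is a constant multiple of
\begin{equation}\label{eq:flag}
\int_{\Delta_L}\chi(\mathbf s)\exp\Big(\sum_{r=0}^l\sigma_{G_r}s_r\Big)\,d\mathbf s .
\end{equation}

Let $\sigma'=\max_r\sigma_{G_r}$, and let $J$ be the set of indices attaining the maximum. We claim that $\chi(\mathbf s)$ converges if $s_r\to\infty$ for all $r\in J$ while the other $s_r$ are fixed. The factors of $\chi$ with $r(j)>\max J$ do not change. For the other factors, $w_{r(j)}\to\infty$ and
\[
y_je^{-w_{r(j)}}=\sum_{r\ge r(j)}q_{r,j}(1-e^{-s_r})\exp\Big(-\sum_{r(j)\le r'<r}s_{r'}\Big)
\]
converges, necessarily to a positive limit. The claim follows from $\ell_j(y)\sim\omega_jy^{\beta_j}$.

The exponential in \eqref{eq:flag} equals $e^{\sigma'L}\exp(-\sum_{r\notin J}(\sigma'-\sigma_{G_r})s_r)$. Integrate first over $(s_r)_{r\in J}$, which ranges over a simplex of dimension $|J|-1$ and size $L-\sum_{r\notin J}s_r$, and rescale this simplex to unit size. By dominated convergence, \eqref{eq:flag} is equivalent to a positive multiple of $t^{\sigma'}(\ln t)^{|J|-1}$.

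Every chain of faces extends to a flag of $Q$. Summing over flags, we find that $\Psi_F(t)/(t^\sigma(\ln t)^\tau)$ has a finite limit for every $F$, which is positive for $F=Q$. The first assertion now follows from both parts of \eqref{eq:main}, and the second from Lemma \ref{lem:cone}.

Finally, suppose that $\sigma_F<\sigma_Q$ for all $F\ne Q$. Then $\Psi_F=o(\Psi)$ for these faces, so $P(\bZ>x\bc)\sim K_Q(\bc)V_Q(x)$. For every flag of $Q$ we have $J=\{l\}$ and $1+y_j\ge\gamma(1+t)e^{-s_0-\dots-s_{l-1}}$ for $j\in S$. By \eqref{eq:flag}, the contribution of $\{\min_{j\in S}y_j\le\theta t\}$ to $t^{-\sigma}\Psi(t)$ therefore vanishes as $t\to\infty$ and then $\theta\to0$. On the rest of $tQ$ we have $\ell_j(t\kappa_j)\sim\omega_j(t\kappa_j)^{\beta_j}$ uniformly. This gives \eqref{eq:h}. \qed

\subsection{Proof of Theorem \ref{th:char}}

Suppose first that $I=\{1,\dots,n\}$ and that (R) and (M) hold. Let $L_F$ be the span of $\{\ba_j:j\in S_F\}$, so that $\bA$ maps $H_F$ bijectively onto $L_F$. Write $\varphi^0$ for the function $\varphi$ with $\bb=\zero$. By \eqref{eq:K2}, there are constants $\vartheta_F>0$ such that
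\begin{equation}\label{eq:KL}
e^{\bu^T\bb}K_F(e^{\bb})=\vartheta_F\int\!\!\int_{L_F}\varphi^0(\bv+\bA\by''-\bb)\,d\bv\,\nu''(d\by''),
\end{equation}
where $\by''\in\R^{S\setminus S_F}$. A vertex $G$ has $N_G=\{\zero\}$, so $\dim L_G=|S_G|$. The second condition in (ii) therefore says that $L_G=L_Q$ for all vertices, or equivalently for all faces.

\emph{Sufficiency of {\rm(ii)}.} Under (ii) we have $\bA\by''\in L_F=L_Q$ in \eqref{eq:KL}. So every finite $K_F$ is a constant multiple of $K_Q$. Proposition \ref{pr:sub} gives
\[
P(\bZ>x\bc)/P(\bZ>x\one)\to K_Q(\bc)/K_Q(\one),
\]
and Lemma \ref{lem:cone} proves the last assertion of the theorem. By Proposition \ref{pr:scope}(a), this includes (i).

\emph{Necessity of $\bA\bk=\one$ on $Q$.} Let $i\notin I$ and take standard Pareto factors. By Corollary \ref{cor:one}(b), the limit of $P(\bZ>x\bc)/P(\bZ>x\one)$ is positive and does not depend on $c_i$. By Lemma \ref{lem:cone}, $\bZ$ is not regularly varying on $(0,\infty)^n$.

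\emph{Necessity of the condition on vertices.} Let $I=\{1,\dots,n\}$, and let $G_0=\{\bk\}$ be a vertex with $L_{G_0}\neq L_Q$. Fix $\bk^*$ in the relative interior of $Q$. Put $t_k=k!$, and let $\bk^{(k)}=\bk$ for even $k$ and $\bk^{(k)}=\bk^*$ for odd $k$. For $j\in S$ and $y\ge0$ define
\[
T_j=\{0\}\cup\{t_k\kappa_j^{(k)}:k\ge1\},\qquad
\psi_j(y)=\frac{\dist(y,T_j)}{2\sqrt{1+y}},\qquad
\ell_j(y)=\frac{e^{-\psi_j(y)}}{(1+y)^{m+1}}.
\]
The function $\psi_j$ is locally Lipschitz, with $|\psi_j'(y)|\le\frac34(1+y)^{-1/2}$ almost everywhere. Hence $P(X_j>e^y)=e^{-y}\ell_j(y)$ defines a variable $X_j\ge1$ which is regularly varying with index $-1$ and has finite mean. For $j\notin S$ take standard Pareto variables.

Let $t=t_k$ and fix $\theta>0$. Suppose that $\by\in tQ$ and $\|\by-t\bk^{(k)}\|\ge\theta t$. The components of $\by-t\bk^{(k)}$ sum to zero, so some $j$ satisfies
\[
t\kappa^{(k)}_j+\theta t/(2m)\le y_j\le\rho t.
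\]
The points of $T_j$ other than $t\kappa_j^{(k)}$ are either at most $\rho t/k$ or at least $\gamma kt$. For large $k$ we thus get $\psi_j(y_j)\ge\gamma\sqrt t$, and so $\ell_Q(\by)\le e^{-\gamma\sqrt t}$. On the other hand, Lemma \ref{lem:bounds}(b) gives $\Psi(t)\ge\gamma\ell_Q(t\bk^{(k)})\ge\gamma t^{-m(m+1)}$. Since $\ell_F=\ell_Q$ on $tF$, such points contribute $o(\Psi(t))$ to every $\Psi_F(t)$.

For odd $k$ it follows that $\Psi_F(t_k)=o(\Psi(t_k))$ for all $F\ne Q$. By Theorem \ref{th:main}, along odd $k$,
\begin{equation}\label{eq:odd}
P(\bZ>e^{t_k}\bc)/P(\bZ>e^{t_k}\one)\to K_Q(\bc)/K_Q(\one).
\end{equation}

For even $k$ take $\theta=\frac12\min_{j\in S_{G_0}}\kappa_j$, and let $\by\in tQ$ with $\|\by-t\bk\|<\theta t$. Split $\by=\by'+\by''$ according to $G_0$. We have $\bA(\by-t\bk)=\zero$, and the columns $\ba_j$, $j\in S_{G_0}$, are linearly independent. Thus $\|\by-t\bk\|\le C\|\by''\|$. Since $\psi_j(t\kappa_j)=0$ and $y_j\ge t\kappa_j/2$ for $j\in S_{G_0}$, we obtain
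\[
\ell_Q(\by)\le C\ell_{G_0}(t\bk)\prod_{j\in S\setminus S_{G_0}}(1+y_j)^{-m-1}\le C\,\Psi_{G_0}(t)\,(1+\|\by-t\bk\|)^{-m-1}.
\]
Integration gives $\Psi(t_k)\le C\Psi_{G_0}(t_k)$ for large even $k$. Apply Proposition \ref{pr:sub} to the even indices. By \eqref{eq:sub1} with $F=G_0$, we have $p_{G_0}>0$. Along the resulting subsequence,
\begin{equation}\label{eq:even}
P(\bZ>e^{t_k}\bc)/P(\bZ>e^{t_k}\one)\to\sum_Gp_GK_G(\bc)\Big/\sum_Gp_GK_G(\one).
\end{equation}

Choose $\bb_0\in L_Q\setminus L_{G_0}$ and put $\bc=e^{s\bb_0}$. Consider \eqref{eq:KL} with $\bb=s\bb_0$. If $\bb_0\in L_F$, this expression does not depend on $s$. If $\bb_0\notin L_F$, it tends to $0$ as $s\to\infty$ by dominated convergence, because $\nu''$ is finite and $\varphi^0(\bv)\le Ce^{-\gamma\|\bv\|}$ by Lemma \ref{lem:bounds}(a). After multiplication by $e^{s\bu^T\bb_0}$, the limit in \eqref{eq:odd} therefore equals $1$, whereas the limit in \eqref{eq:even} is less than $1$ for large $s$. So the ratio does not converge. By Lemma \ref{lem:cone}, $\bZ$ is not regularly varying on $(0,\infty)^n$. \qed

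\subsection{Proof of Proposition \ref{pr:scope}}

(a) Take $\bu=\bu^*$. For $\bv\ge\zero$ near $\bu^*$ and $j\notin S$ we have $\ba_j^T\bv<1$ by \eqref{eq:strict}. Moreover, $\ba_j^T\bv\ge0$ if $\bA$ is non-negative. In either case $E(e^{\bv^T\bU})=\prod_{j\notin S}E(X_j^{\ba_j^T\bv})<\infty$.

(b) The products $W_i$ converge almost surely to positive limits, since $\sum_j\|\ba_j\|E|\ln X_j|<\infty$. The optimal value is non-increasing in $m$, so the dual solutions $\bu^*$ are bounded uniformly in $m$. For large $m$ we therefore have $|\ba_j^T\bv|\le1/2$ whenever $j>m$ and $\|\bv-\bu^*\|\le1$. By convexity, $\ln E(X_1^s)\le C|s|$ for $s\in[0,1/2]$, and under the second alternative also for $s\in[-1/2,0]$. For $\bv\ge\zero$ as above, Fatou's lemma gives
\[
E\Big(\prod_iW_i^{v_i}\Big)\le\exp\Big(C\sum_{j>m}|\ba_j^T\bv|\Big)<\infty.
\]
The first $m$ factors are treated as in (a).

(c) If the program is infeasible, Farkas' lemma provides $\bu\ge\zero$, $\bu\ne\zero$, with $\hat\bA^T\bu\le\zero$. Then $\ba_j^T\bu>0$ implies $\alpha_j^+=\infty$, and $\ba_j^T\bu<0$ implies $\alpha_j^-=\infty$. So $\prod_iZ_i^{u_i}$ has finite moments of all positive orders, and Markov's inequality applies.

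Otherwise let $\bu^*$ be as in \eqref{eq:strict} for $\hat\bA$. Keep only the columns which are used by some optimal solution. Each of them has scalar product $1$ with $\bu^*$, so at most one column is kept for each $j$. Attach to a kept column $\pm\ba_j/\alpha_j^\pm$ the factor $X_j^{\pm\alpha_j^\pm}$, which is regularly varying with index $-1$. Collect all remaining factors in $\bW$. The optimal solutions are unchanged, and $\bu^*$ remains dual optimal. The remaining factors satisfy $-\alpha_j^-<\ba_j^T\bu^*<\alpha_j^+$, which gives (M). \qed

\subsection{Auxiliary results}

We keep the notation of Section \ref{sec:proofmain}. The first two lemmas do not rely on Proposition \ref{pr:sub}.

\begin{lemma}\label{lem:bounds}
Assume {\rm(R)} and {\rm(M)}, and fix $\bc$. There are $C,\gamma>0$ such that the following hold for all $t\ge1$.
\begin{itemize}
\item[(a)] $\varphi(\bv)\le C\exp(-\gamma\sum_{i\in I}|v_i|-\gamma\sum_{i\notin I}v_i^-)$ for $\bv\in\R^n$. In particular, $K_Q(\bc)<\infty$.
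\item[(b)] $\ell_Q(\bz)\le C\int_{tQ}1\{\|\bw-\bz\|\le1\}\,\ell_Q(\bw)\,d\bw$ for $\bz\in tQ$. Moreover, $\Psi_F(t)\le C\Psi(t)$ for all faces $F$.
\item[(c)] $\mu_t(\{\by:\dist(\by,tQ)\ge r\})\le Ce^{-\gamma r}\Psi(t)$ for $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\bw\ge\zero$, Markov's inequality gives
\[
\varphi(\bv)\le e^{-\bw^T\bb}E(e^{\bw^T\bU})\,e^{(\bw-\bu)^T\bv}.
\]
Take $w_i=u_i-\gamma\,\mathrm{sign}(v_i)$ for $i\in I$ and $w_i=\gamma1\{v_i<0\}$ for $i\notin I$. For small $\gamma$ these finitely many vectors are admissible in (M), which proves the bound. Letting $v_i\to\infty$ for $i\notin I$, we see that $\varphi_Q$ decays exponentially on $\R^I$. Since $\bA_Q$ is injective on $H_Q$, \eqref{eq:K2} shows that $K_Q(\bc)<\infty$.

(b) Let $\theta=1/(1+\operatorname{diam}Q)$. By convexity, $\bz+\theta(Q-\bz/t)$ is contained in $tQ$. This set lies within distance $1$ of $\bz$, and its volume is positive and independent of $\bz$ and $t$. The first claim thus follows from \eqref{eq:potter}. On $tF$ we have $\ell_F\le C\ell_Q$, as $\ell_j(0)>0$. Integrate the first claim over $\bz\in tF$ and apply Fubini's theorem. Since unit balls meet $tF$ in sets of bounded measure, the second claim follows.

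(c) For $\bq\in\mathbb Z^S$ let $B_\bq=\bq+(0,1]^S$ and $\Delta_\bq=\dist(\bq,tQ)$. We have
\[
\nu_j((q,q+1])\le e^{q+1}P(X_j>e^q)\le Ce^{-q^-}\ell_j(q^+).
\]
Combine this with (a) and with Hoffman's bound for the system \eqref{eq:Q}, whose constant does not depend on $t$. For some $\gamma>0$ we get
\[
\mu_t(B_\bq)\le C\ell_Q(\bq^+)\,e^{-3\gamma\Delta_\bq}.
\]
Let $\bz$ be the point of $tQ$ nearest to $\bq$. Then $\|\bq^+-\bz\|\le\Delta_\bq$, so $\ell_Q(\bq^+)\le Ce^{\gamma\Delta_\bq}\ell_Q(\bz)$ by \eqref{eq:potter}. In view of (b),
\[
\mu_t(B_\bq)\le Ce^{-\gamma\Delta_\bq}\int_{tQ}e^{-\gamma\|\bq-\bw\|}\ell_Q(\bw)\,d\bw .
\]
Sum over all $\bq$ with $\Delta_\bq\ge r-\sqrt m$, and use that $\sum_\bq e^{-\gamma\|\bq-\bw\|}$ is bounded in $\bw$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $t_k\to\infty$, and let $\lambda_k$ be measures on $\R^S$ with bounded total masses such that
\begin{equation}\label{eq:tight}
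\lim_{r\to\infty}\limsup_{k\to\infty}\lambda_k(\{\by:\dist(\by,t_kQ)>r\})=0 .
\end{equation}
Suppose that for each face $G$ there are $p_G\in[0,\infty)$ and a locally finite measure $\pi_G$ with
\begin{equation}\label{eq:hyp}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big|\int_{\{\delta^{t_k}_G>R\}}g(\xi_G^{t_k})\,d\lambda_k-p_G\int g\,d\pi_G\Big|=0
\end{equation}
for all continuous $g\ge0$ with compact support. Then $\lambda_k(\R^S)\to\sum_Gp_G|\pi_G|<\infty$, where $|\pi_G|$ is the total mass of $\pi_G$.
\end{lemma}

\begin{proof}
Consider the images of $\lambda_k$ under $\xi^{t_k}$ in the compact space $\Omega=[-\infty,\infty]^S\times[-\infty,\infty]^n$. By passing to subsequences, we may assume that they converge weakly to a finite measure $\lambda$. Let $\Omega_G$ be the set of points whose coordinates equal $+\infty$ if they are free for $G$ and are finite otherwise. These sets are disjoint.

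We first show that $\lambda$ is carried by $\bigcup_G\Omega_G$. Fix $r$, and let
\[
\Omega^r=\bigcap_{l\ge1}\overline{\bigcup_{k\ge l}\xi^{t_k}(\{\by:\dist(\by,t_kQ)\le r\})}.
\]
By the Portmanteau theorem and \eqref{eq:tight}, $\lambda(\Omega\setminus\Omega^r)\to0$ as $r\to\infty$. A point of $\Omega^r$ is a subsequential limit of $\xi^{t_k}(\by_k)$, where $\by_k=\sum_\bq\theta_{k,\bq}\,\bq+O(1)$. Here $\bq$ runs through the vertices of $Q$, $\theta_{k,\bq}\ge0$ and $\sum_\bq\theta_{k,\bq}=t_k$. Thus
\[
\xi^{t_k}(\by_k)=\sum_\bq\theta_{k,\bq}\,\xi^1(\bq)+O(1),\qquad \xi^1(\bq)\ge\zero.
\]
Along a further subsequence, each $\theta_{k,\bq}$ is bounded or tends to infinity. The vertices of the second kind form a non-empty set. Let $G$ be the face which contains their barycenter in its relative interior. The positive coordinates of $\xi^1$ at this barycenter are precisely those which are free for $G$. They are also precisely the coordinates of $\xi^{t_k}(\by_k)$ which tend to $+\infty$, and the others stay bounded. Hence the limit point lies in $\Omega_G$.

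Now fix $G$ and $g$. Extended by zero, $g$ is a continuous function on $\Omega$. The minimum $\delta_G$ of the free coordinates is a continuous map from $\Omega$ to $[-\infty,\infty]$. Choose continuous functions $\chi_R$ on $\Omega$ with $1\{\delta_G>R+1\}\le\chi_R\le1\{\delta_G>R\}$. Weak convergence and \eqref{eq:hyp} give
\[
\int_{\Omega_G}g\,d\lambda=\lim_{R\to\infty}\int g\chi_R\,d\lambda=p_G\int g\,d\pi_G .
\]
Letting $g$ increase to $1$, we obtain $\lambda(\Omega_G)=p_G|\pi_G|$. Since $\lambda_k(\R^S)\to\lambda(\Omega)$, summation over $G$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cone}
Assume {\rm(R)} and {\rm(M)}. If $\bZ$ is regularly varying on $(0,\infty)^n$, then
\[
\phi(\bc)=\lim_{x\to\infty}P(\bZ>x\bc)/P(\bZ>x\one)
\]
exists for all $\bc$ and tends to $0$ as any one $c_i\to\infty$. Conversely, suppose that this limit exists for all $\bc$ and that $I=\{1,\dots,n\}$. Then $\bZ$ is regularly varying on $(0,\infty)^n$ with index $-\rho$, and the limit measure can be chosen with $\mu(\{\bz>\bc\})=\phi(\bc)$.
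\end{lemma}

\begin{proof}
A limit measure $\mu$ is homogeneous, non-zero and finite on the orthants $\{\bz>\bc\}$. So every orthant has positive mass. Its boundary has mass zero, because the dilations of the boundary are pairwise disjoint. Hence $\phi(\bc)=\mu(\{\bz>\bc\})/\mu(\{\bz>\one\})$, which gives the first assertion.

For the converse, Proposition \ref{pr:sub} shows that $\phi$ is a non-negative linear combination of finite functions $K_G$. It is therefore monotone and homogeneous of order $-\rho$, and hence continuous. Since $I_G=\{1,\dots,n\}$, dominated convergence in \eqref{eq:K} gives $\phi(\bc)\to0$ as any $c_i\to\infty$. Consequently, on each orthant the measures $P(\bZ/x\in\cdot)/P(\bZ>x\one)$ are tight as $x\to\infty$ and converge weakly to the measure with survival function $\phi$. Every set bounded away from the boundary of $(0,\infty)^n$ lies in an orthant. Finally, $1/P(\bZ>x\one)$ is increasing and, by Theorem \ref{th:main}, regularly varying with index $\rho$.
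\end{proof}

\end{document}
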